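\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\td}{\operatorname{tr.deg}}

\title{A short proof of a theorem on retracts\\ and ${\mathbb G}_a$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a polynomial ring over a Noetherian normal domain $R$. Chakraborty, Dasgupta,
Dutta and Gupta proved that an $R$-subalgebra $A$ of $B$ is both a retract of $B$ and the
ring of invariants of a non-trivial ${\mathbb G}_a$-action if and only if
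$B\cong\Sym_A(IA)$ for an invertible ideal $I$ of $R$. In this paper, we derive their
theorem directly from Gauss's lemma, with no local slices, flatness or patching. The proof
gives the ideal $I$ explicitly and does not need $R$ to be Noetherian.

\smallskip
\noindent
{\bf Keywords}. Retract, polynomial ring, ${\mathbb G}_a$-action, exponential map,
symmetric algebra, Gauss's lemma.
\end{abstract}

\section{Introduction}

Let $R$ be an integral domain with field of fractions $K$, and let $A$ be an $R$-subalgebra
of $B:=R[X_1,\dots,X_n]$. Suppose that $A$ is a retract of $B$ and is also the ring of
invariants of a non-trivial exponential map on $B$ (see Section 2 for definitions).
Chakraborty, Dasgupta, Dutta and Gupta showed in \cite[Theorem 4.5]{CDDG} that {\it if $R$
is Noetherian and normal, then these two conditions together are equivalent to $B$ being
isomorphic, as an $A$-algebra, to $\Sym_A(IA)$ for some invertible ideal $I$ of $R$}.

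Their proof has two stages. The first treats UFDs. It starts from the local slice theorem,
by which $B_a=A_a^{[1]}$ for some non-zero $a\in A$, and removes the prime factors of $a$
one at a time by a version of the Russell-Sathaye criterion due to Das and Dutta \cite{DD}.
The second stage applies the first to two localisations of $R$ and joins the results by a
patching lemma based on faithful flatness \cite[Section 3]{CDDG}. A more direct treatment
of the first stage was later given by Liu and Sun \cite{LS} in characteristic zero, and by
Kojima, Nagamine and Sasagawa \cite[Theorem 3.1]{KNS} in general. They show that
$B=A^{[1]}$ whenever the kernel of the retraction is principal, and that it is principal
when $B$ is a UFD. Over a normal domain the kernel need not be principal, so these results
do not replace the second stage.

We shall prove (Theorem \ref{main}) that {\it the equivalence holds over every normal
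domain $R$}, by an argument which needs no patching. Composing the exponential map with the
retraction $\pi$ embeds $B$ in $A[U]$. It follows that, over $K$, the kernel of $\pi$ is
generated by one polynomial $f$. The rest is read off from the operator
$$
\delta(b):=\frac{b-\pi(b)}{f}.
$$
Let $I$ be the ideal of denominators of $f$. Gauss's lemma gives $\delta(B)\subseteq IB$.
Iterating this inclusion shows that $B=A[If]$, and combining it with $\delta(f)=1$ shows
that $I$ is invertible.

Several ingredients have earlier sources. Expansion in powers of a generator of $\Ker\pi$
occurs in \cite[Lemma 3.6 and Remark 3.7]{DD} and underlies the arguments of \cite{LS} and
\cite{KNS}. The form of Gauss's lemma that we use goes back to Kronecker and Dedekind, and
its use to describe the contraction of $fK[X_1,\dots,X_n]$ to $B$ is classical
(cf.\ \cite[\S 34]{Gi}). The invariance of leading coefficients, used in Lemma \ref{embed},
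is standard (cf.\ \cite{Cr}). For UFDs, Proposition \ref{expand} is a case of a theorem of
Abhyankar, Eakin and Heinzer \cite[Theorem 4.1]{AEH}. The point of this paper is that one
expansion, carried out over $K$, yields both the structure of $B$ and the invertibility of
$I$. None of the results cited in this introduction is assumed in the proof.

The paper is arranged as follows. Section 2 contains the definitions and the textbook facts
that we need. In Section 3, we describe the polynomial rings over $R$ which lie between $A$
and $A[U]$. In Section 4, we deduce the theorem and compute an example.

\section{Preliminaries}

{\bf \textsl{Notation:}}

All rings are commutative with unity. Throughout, $R$ is an integral domain, $K$ is its
field of fractions and $X$ stands for the variables $X_1,\dots,X_n$. For a domain $A$
containing $R$, we put $A_K:=(R\setminus\{0\})^{-1}A$. We write $A^{[1]}$ for a polynomial
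ring in one variable over $A$. If $I$ is an ideal of $R$ and $f$ lies in a domain containing
$A$, then $A[If]:=\sum_{i\ge0}I^iAf^i$ is the $A$-algebra generated by $If$.

\medskip
\noindent
{\bf \textsl{Definitions:}}

We call $R$ {\it normal} if it is integrally closed in $K$. An ideal $I$ of $R$ is
{\it invertible} if $CI=R$ for some $R$-submodule $C$ of $K$.

Let $A\subseteq B$ be rings. A {\it retraction} is a ring homomorphism $\pi:B\to A$ which
fixes $A$ pointwise. When one exists, $A$ is called a {\it retract} of $B$.

An $A$-algebra homomorphism $\phi=\phi_U:B\to B[U]$ is an {\it exponential map} if, whenever
$b\in B$ and $\phi_U(b)=\sum_i b_iU^i$, we have
\begin{equation}\label{exp}
b_0=b \qquad\text{and}\qquad \sum_i\phi_V(b_i)U^i=\sum_i b_i(U+V)^i \ \text{ in } B[U,V].
\end{equation}
These maps form the set $\Exp_A(B)$. The {\it ring of invariants} of $\phi$ is
$B^\phi:=\{b\in B\mid \phi(b)=b\}$, and $\phi$ is {\it non-trivial} if $B^\phi\neq B$.

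\medskip
\noindent
{\bf \textsl{Preliminary results:}}

We use two facts about a prime ideal $P$ of $K[X]$: that $\hgt P+\td_K(K[X]/P)=n$, and that
$P$ is principal if $\hgt P=1$ (\cite[Chapter I, 1.8A and 1.12A]{H}). The next two lemmas
are also well known. The first is Gauss's lemma, and it is the only place where normality
enters.

\begin{lem}\label{gauss}
Let $R$ be normal and let $f,g\in K[X]$ satisfy $fg\in R[X]$. Then $cd\in R$ for every
coefficient $c$ of $f$ and every coefficient $d$ of $g$.
\end{lem}

\begin{proof}
We may assume that $fg\ne0$. As $R$ is the intersection of the valuation rings $W$ of $K$
containing it (\cite[Theorem 10.4]{M}), it suffices to show that $cd$ lies in each such $W$.
Let $c_0$ and $d_0$ be coefficients of least value of $f$ and $g$ respectively. Then $f/c_0$
and $g/d_0$ lie in $W[X]$ and are non-zero modulo the maximal ideal of $W$. The same is
therefore true of their product, so some coefficient of $fg$ is $c_0d_0$ times a unit of
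$W$. Hence $c_0d_0\in W$, and $cd\in c_0d_0W\subseteq W$.
\end{proof}

\begin{lem}\label{rees}
Let $A$ be a domain containing $R$, $I$ an invertible ideal of $R$ and $T$ an indeterminate
over $A$. Then $\Sym_A(IA)\cong A[IT]$ as $A$-algebras.
\end{lem}

\begin{proof}
The ideal $IA$ of $A$ is invertible, hence locally free of rank one. So the natural map
$\Sym_A(IA)\to A[IT]$ is an isomorphism at every prime ideal of $A$.
\end{proof}

\section{An expansion result}

This section contains the main step of the proof.

\begin{prop}\label{expand}
Let $R$ be a normal domain and $A$ a proper $R$-subalgebra of $B:=R[X]$. Suppose that $B$
embeds in $A[U]=A^{[1]}$ as an $A$-algebra. Then $B=A[If]$ for an invertible ideal $I$ of
$R$ and an element $f\in K[X]$ which is transcendental over $A$.
\end{prop}

\begin{proof}
Regard $B$ as a subring of $A[U]$, so that $A_K\subseteq K[X]\subseteq A_K[U]$. Below,
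``$\deg$'' refers to $U$, while ``coefficient'' refers to $X$. Setting $U=0$ gives a
retraction $\pi:K[X]\to A_K$ with $\pi(B)=A$.

\smallskip
\noindent
{\it Step 1: The operator $\delta$.}
The prime ideal $\Ker\pi$ is non-zero because $A\neq B$. Since $K[X]\subseteq A_K[U]$, the
quotient $K[X]/\Ker\pi\cong A_K$ has transcendence degree at least $n-1$ over $K$. Hence
$\Ker\pi$ has height one, and $\Ker\pi=fK[X]$ for some $f$. We scale $f$ so that one of its
coefficients is $1$. As $f\ne0$ vanishes at $U=0$, we have $\deg f\ge1$; in particular, $f$
is transcendental over $A$. Define a $K$-linear map $\delta:K[X]\to K[X]$ by
$$
b=\pi(b)+f\,\delta(b).
$$
Then $\delta(f)=1$, and $\deg\delta(b)<\deg b$ for $b\neq0$. Thus $\delta^i(b)=0$ for large
$i$, and repeated substitution gives the finite expansion
\begin{equation}\label{taylor}
b=\sum_{i\ge0}\pi(\delta^i(b))\,f^i .
\end{equation}

\noindent
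{\it Step 2: $B=A[If]$.}
Let $C$ be the $R$-submodule of $K$ spanned by the coefficients of $f$, and put
$$
I:=\{r\in K\mid rC\subseteq R\}=\{r\in K\mid rf\in B\}.
$$
Since $1\in C$, $I$ is an ideal of $R$, and clearly $A[If]\subseteq B$. For $b\in B$, we
have $f\,\delta(b)=b-\pi(b)\in B$. By Lemma \ref{gauss}, every coefficient of $\delta(b)$
then lies in $I$. That is,
\begin{equation}\label{key}
\delta(B)\subseteq IB.
\end{equation}
By linearity, $\delta^i(B)\subseteq I^iB$, and hence $\pi(\delta^i(B))\subseteq I^iA$, for
all $i\ge 0$. Now (\ref{taylor}) gives $B\subseteq A[If]$.

\smallskip
\noindent
{\it Step 3: $I$ is invertible.}
Since $f\in CB$, it follows from (\ref{key}) that
$$
1=\delta(f)\in C\,\delta(B)\subseteq CIB.
$$
Comparing coefficients, we get $1\in CI$. As $CI$ is an ideal of $R$, we have $CI=R$.
\end{proof}

\section{Retracts which are rings of invariants}

We begin by showing that a retraction and an exponential map together provide the embedding
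required in Proposition \ref{expand}.

\begin{lem}\label{embed}
Let $\phi$ be an exponential map on a ring $B$, $A:=B^\phi$ and $\pi:B\to A$ a retraction.
Extend $\pi$ to $B[U]\to A[U]$ by $\pi(U):=U$. Then the $A$-algebra homomorphism
$\pi\phi:B\to A[U]$ is injective.
\end{lem}

\begin{proof}
Let $b\neq0$ and write $\phi(b)=b+b_1U+\dots+b_dU^d$ with leading coefficient $b_d\neq0$.
Comparing the coefficients of $U^d$ in (\ref{exp}) gives $\phi_V(b_d)=b_d$. Thus $b_d\in A$,
so $\pi(b_d)=b_d\neq0$ and $\pi\phi(b)\neq0$.
\end{proof}

We come to the theorem. For Noetherian $R$, the equivalence of (I) and (II) is
\cite[Theorem 4.5]{CDDG}.

\begin{thm}\label{main}
Let $R$ be a normal domain, not necessarily Noetherian, and let $B:=R[X_1,\dots,X_n]$.
For an $R$-subalgebra $A$ of $B$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(I)] $A$ is a retract of $B$, and $A=B^\phi$ for a non-trivial $\phi\in\Exp_A(B)$.
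\item[\rm(II)] $B\cong\Sym_A(IA)$ as $A$-algebras, for some invertible ideal $I$ of $R$.
\item[\rm(III)] $A\neq B$, and $B$ embeds in $A^{[1]}$ as an $A$-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
(I) $\Rightarrow$ (III): We have $A\ne B$ since $\phi$ is non-trivial, and Lemma \ref{embed}
gives the embedding.

\smallskip
(III) $\Rightarrow$ (II): Apply Proposition \ref{expand} and Lemma \ref{rees}.

\smallskip
(II) $\Rightarrow$ (I): By Lemma \ref{rees}, we may identify $B$ with $A[IT]\subseteq A[T]$.
Setting $T=0$ is a retraction onto $A$. The exponential map $T\mapsto T+U$ of $A[T]$ sends
$rT$ to $rT+rU\in B[U]$ for each $r\in I$, so it restricts to some $\phi\in\Exp_A(B)$. If
$p(T+U)=p(T)$, then $p(U)=p(0)\in A$. Hence $B^\phi=A$, and $A\neq B$ since $I\neq0$.
\end{proof}

When $\bQ\subseteq R$, the exponential maps are precisely the maps $\exp(UD)$ with $D$ a
locally nilpotent derivation, and the ring of invariants of $\exp(UD)$ is $\Ker D$. So we
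also obtain \cite[Corollary 4.6]{CDDG}, again without the Noetherian hypothesis.

\begin{cor}
Let $R$ be a normal domain containing $\bQ$. For an $R$-subalgebra $A$ of
$B:=R[X_1,\dots,X_n]$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(I)] $A$ is a retract of $B$ and is the kernel of a non-zero locally nilpotent
$R$-derivation of $B$.
\item[\rm(II)] $B\cong\Sym_A(IA)$ as $A$-algebras, for some invertible ideal $I$ of $R$.
\end{enumerate}
\end{cor}

\begin{rem}\label{recipe}
{\em In the situation of Theorem \ref{main}(I), the isomorphism can be computed from a
retraction $\pi$ alone. Indeed, setting $U=0$ in $\pi\phi$ gives back $\pi$, whose kernel is
generated by the polynomials $X_j-\pi(X_j)$. Thus $f$ is their greatest common divisor in
$K[X]$, scaled to have a coefficient equal to $1$, and $I=\{r\in R\mid rf\in B\}$.}
\end{rem}

We illustrate this with \cite[Example 4.7]{CDDG}, in which $I$ is not principal.

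\begin{ex}
{\em Let $R:=\bR[a,b]$ be the coordinate ring of the circle $a^2+b^2=1$, and $B:=R[X_1,X_2]$.
In that example, the kernel $A$ of $a\,\partial/\partial X_1+(b-1)\,\partial/\partial X_2$
is the image of the retraction given by
$$
2\pi(X_1)=(1-b)X_1+aX_2,\qquad 2\pi(X_2)=aX_1+(1+b)X_2 .
$$
With $f:=X_1-\frac{a}{1+b}X_2$, we find that
$$
2(X_1-\pi(X_1))=(1+b)f \qquad\text{and}\qquad 2(X_2-\pi(X_2))=-af.
$$
So $f$ is the polynomial of Remark \ref{recipe}, and $I$ contains the maximal ideal
$(a,1+b)R$. As $R$ is free over $\bR[b]$ with basis $\{1,a\}$, we have $a/(1+b)\notin R$,
and so $I\neq R$. Therefore $I=(a,1+b)R$ and $B=A[af,(1+b)f]\cong\Sym_A(IA)$.}
\end{ex}

\end{document}
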